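\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Problem}
\newtheorem*{thmbb}{Theorem BB}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\cc{{\mathfrak c}}
\def\DD{{\mathcal D}}
\def\GG{{\mathcal G}}
\def\FS{{\mathcal S}}
\def\id{{\rm id}}
\def\leq{\leqslant}
\def\geq{\geqslant}

\title{Countable dense homogeneous Bernstein sets and groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Baldwin and Beaudoin proved in 1989, under Martin's axiom for
countable partial orders, that the real line contains a countable
dense homogeneous Bernstein set. Agostini, Medini and Zdomskyy
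conjectured that a countable dense homogeneous Baire group without
isolated points must contain a Cantor set.

We construct in ZFC a Bernstein subgroup of the Cantor group, all
finite powers of which are countable dense homogeneous. Thus the
theorem of Baldwin and Beaudoin needs no additional axioms and the
conjecture is false. We also construct in ZFC a countable dense
homogeneous Baire group which is not completely Baire.
\end{abstract}

\section{Introduction}\label{s1}

We work in ZFC and consider only separable metrizable spaces. We
write $\N=\{1,2,\dots\}$ and $\cc=2^{\aleph_0}$. A {\it Cantor set}
is a homeomorphic copy of $\{0,1\}^\N$. A subset $X$ of an
uncountable Polish space is a {\it Bernstein set} if every Cantor set
in this space meets both $X$ and its complement. A space is {\it
completely Baire} if all its closed subspaces are Baire spaces. The
collection of countable dense subsets of a space $X$ is denoted by
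$\DD(X)$. Following Bennett \cite{ben}, one calls $X$ {\it countable
dense homogeneous}, or CDH, if the homeomorphism group of $X$ acts
transitively on $\DD(X)$. The subject and its open problems are
surveyed by Hru\v s\'ak and van Mill \cite{hvm}.

The classical CDH spaces, such as $\R^n$, the Hilbert cube and the
Cantor set, are Polish. So is every Borel CDH space \cite{hz}. The
first examples which are not Polish were obtained under additional
axioms \cite{bb,fz}. The one that concerns us is due to Baldwin and
Beaudoin \cite{bb}.

\begin{thmbb} If Martin's axiom for countable partial orders holds,
then $\R$ contains a CDH Bernstein set.
\end{thmbb}

Later, Farah, Hru\v s\'ak and Mart\'\i nez Ranero \cite{fhm} found in
ZFC a CDH space which is not Polish. It is meager in itself. A Baire
example was given in ZFC by Hern\'andez-Guti\'errez, Hru\v s\'ak and
van Mill \cite{hhm}. It contains Cantor sets. These results leave
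open the problem of whether a CDH Bernstein set exists in ZFC. In
problems of this kind additional axioms are sometimes unavoidable:
the existence of a connected CDH space which is meager in itself is
independent of ZFC \cite{hvm2}.

For topological groups, a Bernstein example was not expected at all.
Agostini, Medini and Zdomskyy \cite{amz} constructed in ZFC a CDH
group which is meager in itself. They conjectured that {\it every CDH
Baire topological group without isolated points contains a Cantor
set}, and they verified a special case. We solve the above problem
and disprove this conjecture by means of one example.

Let $K=\{0,1\}^\N$ be the Cantor group, with coordinatewise addition
modulo $2$. For $x\in K$ put $v(x)=\min\{n:x(n)=1\}$, where
$v(0)=\infty$. For $x=(x^1,\dots,x^d)\in K^d$ put $v(x)=\min_i
v(x^i)$. We equip $K^d$ with the ultrametric $2^{-v(x+y)}$, which
generates the product topology.

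\begin{definition}\label{flex} A dense subgroup $X$ of $K$ is {\it
flexible} if for all $d\in\N$ and $A,B\in\DD(X^d)$ there is an
isometry $h$ of $K^d$ such that $h(X^d)=X^d$ and $h(A)=B$.
\end{definition}

A flexible group has no isolated points and its finite powers are
CDH. The following theorem is the principal result of the paper.

\begin{theorem}\label{main} There is a flexible subgroup of $K$ which
is a Bernstein set in $K$.
\end{theorem}

A Bernstein set in $K$ is a Baire space and contains no Cantor set.
Hence the conjecture of \cite{amz} is false. The passage to the real
line is immediate.

\begin{corollary}\label{real} The real line contains a CDH Bernstein
set.
\end{corollary}

\begin{proof} Let $X$ be given by Theorem~\ref{main}. Since
$K\setminus X$ is dense, it contains some $Q\in\DD(K)$. By the
Alexandrov--Urysohn theorem, there is a homeomorphism $\varphi$ of
$K\setminus Q$ onto the set of irrational numbers. Each Cantor set in
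$\R$ contains a Cantor set $P$ of irrationals, and $\varphi^{-1}(P)$
meets both $X$ and $K\setminus X$. Hence the CDH space $\varphi(X)$
is a Bernstein set in $\R$.
\end{proof}

Bernstein sets are completely Baire, and so are analytic CDH spaces
\cite{hz}. Our construction also shows that Baire CDH spaces need not
have this property.

\begin{theorem}\label{second} There is a flexible subgroup of $K$
which is a Baire space, is not completely Baire and contains no
Cantor set.
\end{theorem}

Both theorems rest on a parametrized back-and-forth theorem, whose
statement requires two more notions. We call $f:K^d\to K^d$ {\it
contracting} if
$$
v(f(u)+f(u'))>v(u+u')\quad\text{whenever $u\neq u'$.}
$$
In this case $\id+f$ preserves distances. Since $K^d$ is compact,
$\id+f$ is then an isometry of $K^d$ onto itself.

\begin{definition}\label{mark} Let $\Omega$ be a metric space,
$\Omega_0\subseteq\Omega$ and $M\subseteq\N$. A continuous map
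$F=(F^1,\dots,F^d):\Omega\to K^d$ is {\it $M$-marked on $\Omega_0$}
if
\begin{itemize}
\item[(M1)] $v(F^i(p)+F^i(p'))\in M$ whenever $p\in\Omega_0$,
$p'\in\Omega\setminus\{p\}$ and $1\leq i\leq d$;
\item[(M2)] for any two different pairs $(p,i)$ and $(q,k)$ in
$\Omega_0\times\{1,\dots,d\}$ there are neighborhoods $U$ of $p$ and
$U'$ of $q$ in $\Omega$ such that
$$
v(F^i(p)+F^i(p'))\neq v(F^k(q)+F^k(q'))\quad\text{for all $p'\in
U\setminus\{p\}$, $q'\in U'\setminus\{q\}$.}
$$
\end{itemize}
\end{definition}

\begin{theorem}\label{tool} Let $d\in\N$, $A,B\in\DD(K^d)$ and let
$M\subseteq\N$ be infinite. Then there is a continuous map $F:K\times
K^d\to K^d$, $M$-marked on $K\times(K^d\setminus A)$, such that for
every $t\in K$ the map $F(t,\cdot)$ is contracting and the isometry
$h_t=\id+F(t,\cdot)$ satisfies $h_t(A)=B$.
\end{theorem}

The proof adapts the method of Schenke and Shkarin \cite{ss}, which
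extends that of Grivaux \cite{gri}. They carry one countable dense
independent set onto another by an operator $x\mapsto x+\sum
f_j(x)w_j$. Each small rank one summand matches one more point and
vanishes at the points matched before. Here the functionals $f_j$ are
replaced by indicator functions of clopen sets. Since $w_j$ may be
taken from any sufficiently small open set near zero, we are free to
prescribe the positions of its leading digits. This makes the sum a
marked map.

Some other ingredients have precedents as well. Countable dense
homogeneity by means of isometries was studied by Dijkstra
\cite{dij}. Closing a set under more and more homeomorphisms, while
keeping a list of excluded points, is a standard recursion; compare
\cite{vm,bb}. Producing continuum many independent objects from
perturbations of different orders of magnitude goes back to von
Neumann \cite{vn}, and (M2) is related to the skew trees of Blass
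\cite{bla}. What replaces Martin's axiom in our recursion is
Lemma~\ref{step} below: if the maps are marked by almost disjoint
sets, then each possible obstruction to adding $h_t$ rules out only
countably many $t$.

Section~\ref{s2} contains the proof of Theorem~\ref{tool}. In
Section~\ref{s3} we construct flexible groups avoiding a given set.
Theorems~\ref{main} and~\ref{second} are derived in Section~\ref{s4},
and Section~\ref{s5} collects some remarks and questions.

\section{Proof of Theorem~\ref{tool}}\label{s2}

For $n\geq0$, an {\it $n$-cell} in $K^d$ is a coset of the clopen
subgroup $\{x:v(x)>n\}$. A {\it box of level $n$} is a set $I\times
c\subseteq K\times K^d$, where $I$ and $c$ are $n$-cells in $K$ and
$K^d$ respectively. The boxes of each level form a finite partition
of $K\times K^d$, and any two boxes are nested or disjoint. A box of
level $n\geq1$ lies in exactly one box of level $n-1$, which we call
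its {\it parent}.

List all boxes as $C_j=I_j\times c_j$, $j\in\N$, so that their levels
$n_j$ do not decrease. In particular, $C_1=K\times K^d$. Choose
numbers $m_{j,i}\in M$ such that
\begin{equation}\label{mji}
n_j<m_{j,1}<\dots<m_{j,d}<m_{j+1,1}\quad\text{for all $j\in\N$.}
\end{equation}
Each set
$$
W_j=\{w\in K^d:v(w^i)=m_{j,i}\ \text{for}\ 1\leq i\leq d\}
$$
is open and non-empty. Fix also an enumeration of the disjoint union
$A\sqcup B$ by positive integers.

\subsection{The construction}

We define $w_j,a_j,b_j\in K^d$ by induction on $j$. Let $s_j$ denote
the sum of the vectors $w_k$ over all boxes $C_k$ strictly containing
$C_j$. Such boxes have $k<j$, and $s_1=0$. We shall ensure that
\begin{equation}\label{base}
a_j\in A\cap c_j\quad\text{and}\quad b_j=a_j+s_j+w_j\in B.
\end{equation}

Call $C_j$ {\it passive} if it has a parent $C_k$ and $a_k\in c_j$.
In this case put $a_j=a_k$ and $w_j=0$. As $s_j=s_k+w_k$, condition
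(\ref{base}) holds with $b_j=b_k$.

Otherwise call $C_j$ {\it active}, and let $e_j$ be the first
element, in our enumeration, of
\begin{equation}\label{elig}
(A\cap c_j)\sqcup(B\cap(c_j+s_j)).
\end{equation}
If $e_j$ belongs to the first part, put $a_j=e_j$. Since $B$ is
dense, we can choose $w_j\in W_j$ with $b_j=a_j+s_j+w_j\in B$. If
$e_j$ belongs to the second part, put $b_j=e_j$. Since $A$ is dense,
we can choose $w_j\in W_j$ with $a_j=b_j+s_j+w_j\in A$. Then $a_j\in
c_j$, because $b_j+s_j\in c_j$ and $v(w_j)>n_j$. In both cases
(\ref{base}) holds.

Now set
\begin{equation}\label{defF}
F(p)=\sum_{j=1}^\infty {\bf 1}_{C_j}(p)\,w_j,\qquad p\in K\times K^d.
\end{equation}
Since $v(w_j)\to\infty$, the series converges uniformly and $F$ is
continuous. If $v(u+u')=n<\infty$, then a box $C_j$ containing
exactly one of the points $(t,u)$, $(t,u')$ has level at least $n$,
and so $v(w_j)>n$. Hence $F(t,\cdot)$ is contracting, and
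$h_t=\id+F(t,\cdot)$ is an isometry of $K^d$ onto itself.

\subsection{The equality $h_t(A)=B$}

Let $t\in I_j$. If $u\in c_j$, then $v(F(t,u)+s_j)>n_j$. Moreover, by
induction on the level, all boxes which contain $(t,a_j)$ and are
strictly contained in $C_j$ are passive. Therefore
\begin{equation}\label{image}
h_t(c_j)\subseteq c_j+s_j\quad\text{and}\quad h_t(a_j)=b_j
\qquad\text{for $t\in I_j$.}
\end{equation}

Fix $(t,u)\in K\times K^d$. The boxes containing $(t,u)$ form a
decreasing chain. Let $J$ be the set of indices of the active boxes
in this chain.

Suppose that $J$ is finite and let $j=\max J$. All later boxes $C_l$
of the chain are passive, so $a_j=a_l\in c_l$ for each of them. Thus
$u=a_j\in A$ and $h_t(u)=b_j\in B$.

Suppose that $J$ is infinite. If $j<l$ are consecutive elements of
$J$, then the parent $C_k$ of $C_l$ has $a_k=a_j$, and hence
$a_j\notin c_l$. Since the chain decreases, the points $a_j$, $j\in
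J$, are pairwise different. By (\ref{image}), so are the points
$b_j$, $j\in J$. Consequently the $e_j$, $j\in J$, are pairwise
different elements of $A\sqcup B$. If $u\in A$, then $u$ belongs to
the first part of (\ref{elig}) for each $j\in J$. If $h_t(u)\in B$,
then by (\ref{image}) $h_t(u)$ belongs to the second part of
(\ref{elig}) for each $j\in J$. In either case all $e_j$ with $j\in
J$ would lie in a finite initial segment of the enumeration, which is
impossible. Thus $u\notin A$ and $h_t(u)\notin B$.

We have shown that
\begin{equation}\label{equiv}
u\in A\iff\text{$(t,u)$ lies in only finitely many active
boxes}\iff h_t(u)\in B.
\end{equation}
As $h_t$ is a bijection, $h_t(A)=B$.

\subsection{The map $F$ is marked}

Let $p\in K\times(K^d\setminus A)$ and $p'\neq p$. By (\ref{equiv}),
$p$ lies in arbitrarily small active boxes. Hence some active box
contains exactly one of the points $p,p'$. Let $j(p,p')$ be the least
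index of such a box. By (\ref{mji}) and (\ref{defF}),
\begin{equation}\label{val}
v(F^i(p)+F^i(p'))=m_{j(p,p'),i}\quad\text{for $1\leq i\leq d$.}
\end{equation}
This gives (M1). Since the numbers $m_{j,i}$ are pairwise different,
it also gives (M2) when $i\neq k$.

It remains to consider two different points $p,q\in
K\times(K^d\setminus A)$. Take disjoint boxes $U\ni p$ and $U'\ni q$.
If $p'\in U\setminus\{p\}$, then the box $C_{j(p,p')}$ meets $U$ and
does not contain $U$, so it lies in $U$. Likewise,
$C_{j(q,q')}\subseteq U'$ for $q'\in U'\setminus\{q\}$. Hence
$j(p,p')\neq j(q,q')$, and (M2) follows from (\ref{val}). This proves
Theorem~\ref{tool}.

\section{Flexible groups avoiding a given set}\label{s3}

For $S\subseteq K$ we write
$$
V(S)=\{v(x+y):x,y\in S,\ x\neq y\}\subseteq\N.
$$
Thus $V(S)=\varnothing$ if $S$ has at most one point. Our aim in this
section is to establish the next statement.

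\begin{theorem}\label{avoid} Let $H_0$ be an at most countable
subgroup of $K$, and let $L\subseteq K\setminus H_0$ be such that
$\N\setminus V(L)$ is infinite. Then there is a flexible subgroup $X$
of $K$ such that
\begin{itemize}\itemsep=-2pt
\item[\rm(\ref{avoid}.1)] $H_0\subseteq X$ and $X\cap L=\varnothing;$
\item[\rm(\ref{avoid}.2)] $X$ contains no Cantor set$;$
\item[\rm(\ref{avoid}.3)] $X$ meets every Cantor set $P\subseteq K$
with $V(P)\cap V(L)=\varnothing$.
\end{itemize}
\end{theorem}

The first lemma supplies Cantor sets to which (\ref{avoid}.3)
applies.

\begin{lemma}\label{cantor} Let $N\subseteq\N$ be infinite, $U$ be a
non-empty open subset of $K$ and $G$ be a dense $G_\delta$ subset of
$K$. Then $U\cap G$ contains a Cantor set $P$ with $V(P)\subseteq N$.
\end{lemma}

\begin{proof} Write $G=\bigcap_nG_n$ with $G_n$ open and dense, and
start with a cell contained in $U$. At step $n$, shrink each of the
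current cells to an $(m-1)$-cell contained in $G_n$, for some $m\in
N$, and split the latter into its two $m$-cells. Let $P_n$ be the
union of the resulting $2^n$ cells. Then $P=\bigcap_nP_n$ is a Cantor
set in $U\cap G$. Two different points of $P$ first differ at one of
the chosen coordinates $m$, so $V(P)\subseteq N$.
\end{proof}

Next we describe the approximations to $X$.

\begin{definition}\label{adm} Let $H$ be a subgroup of $K$ and $\FS$
be a collection of subsets of $K$. Let
$\GG=\{(g_\lambda,M_\lambda)\}_{\lambda\in\Lambda}$ be an indexed
family, where $g_\lambda$ is an isometry of some $K^{d_\lambda}$ and
$M_\lambda\subseteq\N$. The triple $(H,\GG,\FS)$ is {\it admissible}
if for all $\lambda\in\Lambda$ and $S\in\FS$,
\begin{itemize}\itemsep=-2pt
\item[(A1)] $g_\lambda(H^{d_\lambda})=H^{d_\lambda}$;
\item[(A2)] $\id+g_\lambda$ is contracting and is $M_\lambda$-marked
on $K^{d_\lambda}\setminus H^{d_\lambda}$;
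\item[(A3)] the sets $M_\lambda\cap V(S)$ and $M_\lambda\cap M_\mu$,
for $\mu\in\Lambda\setminus\{\lambda\}$, are finite;
\item[(A4)] $H\cap S=\varnothing$.
\end{itemize}
The {\it size} of the triple is $|H|+|\Lambda|+|\FS|+\aleph_0$.
\end{definition}

Observe that (A2) is preserved when $H$ is enlarged.

\begin{lemma}\label{step} Let $(H,\GG,\FS)$ be an admissible triple
of size $\kappa<\cc$.
\begin{itemize}
\item[\rm(1)] Let $P\subseteq K$ be a Cantor set such that $V(P)\cap
V(S)$ is finite for each $S\in\FS$. Then there is an admissible
triple $(H',\GG,\FS)$ of size $\kappa$ with $H\subseteq H'$ and
$H'\cap P\neq\varnothing$.
\item[\rm(2)] Let $A,B\in\DD(K^d)$ be contained in $H^d$. Let
$M\subseteq\N$ be an infinite set having finite intersection with
each $M_\lambda$ and with each $V(S)$, $S\in\FS$. Then there is an
admissible triple $(H',\GG',\FS)$ of size $\kappa$ such that
$H\subseteq H'$ and $\GG'$ is obtained from $\GG$ by adding one pair
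$(h,M)$, where $h$ is an isometry of $K^d$ with $h(A)=B$.
\end{itemize}
\end{lemma}

\begin{proof} We prove both parts together. In case (1) put $T=P$. In
case (2) put $T=K$, and take $F$ and $h_t$ from Theorem~\ref{tool}
applied to $A$, $B$ and $M$. For $t\in T$ and $\lambda\in\Lambda$
write $g_{\lambda,t}=g_\lambda$. In case (2) we use one more index
$*\notin\Lambda$, with $g_{*,t}=h_t$, $d_*=d$ and $M_*=M$.

\smallskip

{\bf Step 1: the groups $H_t$.} We describe the elements that have to
be added to $H$ by finite {\it schemes}. A scheme produces
successively certain functions from $T$ to $K$, called its {\it
terms}. Terms are distinguished by their position in the scheme, even
if they happen to be equal as functions. At the start there is a
single term $r_0(t)=t$ in case (1), and there are no terms in case
(2). An {\it expression} is a constant from $H$ plus the sum of a
possibly empty set of terms produced so far.

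A scheme of length $n\geq0$ consists of $n$ instructions followed by
an expression $z$, its {\it result}. The $j$th instruction specifies
an index $\lambda_j$, a sign, and a $d_{\lambda_j}$-tuple $y_j$ of
expressions in the earlier terms. We put
$$
u_j(t)=\begin{cases}y_j(t)&\text{if the sign is $+$},\\
g_{\lambda_j,t}^{-1}(y_j(t))&\text{if the sign is $-$},\end{cases}
\qquad\quad r_j(t)=u_j(t)+g_{\lambda_j,t}(u_j(t)).
$$
The terms produced by this instruction are the coordinates $r_j^i$,
$1\leq i\leq d_{\lambda_j}$. All these functions are continuous on
$T$. For the index $*$ this uses the fact that
$(t,u)\mapsto(t,h_t(u))$ is a continuous bijection of a compact
space, and hence a homeomorphism. There are at most $\kappa$ schemes.

For $t\in T$, let $H_t$ be the set of values at $t$ of the results of
all schemes. Then $H\subseteq H_t$ and $|H_t|\leq\kappa$, and $t\in
H_t$ in case (1). Schemes can be concatenated, and a sum of
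expressions is an expression because $K$ has exponent $2$. Hence
$H_t$ is a subgroup of $K$. The vector $y_j(t)+r_j(t)$ equals
$g_{\lambda_j,t}(y_j(t))$ if the sign is $+$, and it equals
$g^{-1}_{\lambda_j,t}(y_j(t))$ if the sign is $-$. It follows that
\begin{equation}\label{inv}
g_{\lambda,t}(H_t^{d_\lambda})=H_t^{d_\lambda}\quad\text{for every
index $\lambda$, including $*$ in case (2).}
\end{equation}

\smallskip

{\bf Step 2: minimal schemes.} Call a scheme {\it minimal at $t$} if
no shorter scheme has a result with the same value at $t$. Such a
scheme has the following properties:
\begin{align}
&u_j(t)\notin H^{d_{\lambda_j}}\ \text{if $\lambda_j\in\Lambda$},
\qquad u_j(t)\notin A\ \text{if $\lambda_j=*$};\label{min1}
\\
&u_j(t)\neq u_k(t)\ \text{if $k<j$ and $\lambda_k=\lambda_j$}.
\label{min2}
\end{align}
Indeed, if (\ref{min1}) fails for some $j$, then all coordinates of
$r_j(t)$ lie in $H$. This follows from (A1) if $\lambda_j\in\Lambda$,
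and from $h_t(A)=B$ and $A\cup B\subseteq H^d$ if $\lambda_j=*$. We
can then delete the $j$th instruction and replace each later
occurrence of $r_j^i$ by the constant $r_j^i(t)$. If (\ref{min2})
fails, then $r_j(t)=r_k(t)$, and we can delete the $j$th instruction
and replace $r_j^i$ by $r_k^i$. Neither operation changes any of the
remaining values at $t$, so both contradict minimality.

\smallskip

{\bf Step 3: increments do not cancel.} Fix $t\in T$ and a scheme
minimal at $t$. For a function $r$ on $T$ with values in a power of
$K$, and for $t'\in T\setminus\{t\}$, write $\Delta r=r(t)+r(t')$.
Assign the set $M_{\lambda_j}$ to each term $r_j^i$ with $j\geq1$,
and in case (1) assign $V(P)$ to $r_0$.

\smallskip

{\it Claim. For all $t'\neq t$ close enough to $t$, the numbers
$v(\Delta r)$, where $r$ runs over the terms of the scheme, are
finite and pairwise different, and each belongs to the set assigned
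to $r$.}

\smallskip

We use induction on the number of instructions performed. The claim
is obvious before the first one. Assume it for the terms preceding
the $j$th instruction. Put
$$
\begin{array}{lll}
\Phi_j=\id+g_{\lambda_j},&p_j(t')=u_j(t')&\text{if
$\lambda_j\in\Lambda$},\\[2pt]
\Phi_j=F,&p_j(t')=(t',u_j(t'))&\text{if $\lambda_j=*$}.
\end{array}
$$
Then $p_j$ is continuous and $r_j=\Phi_j\circ p_j$. By (\ref{min1}),
$p_j(t)$ belongs to the set on which $\Phi_j$ is
$M_{\lambda_j}$-marked.

We check that $p_j(t')\neq p_j(t)$ for all $t'\neq t$ near $t$. This
is trivial if $\lambda_j=*$. If $\lambda_j\in\Lambda$, then
(\ref{min1}) and (A1) give $y_j(t)\notin H^{d_{\lambda_j}}$. Hence
some coordinate $y_j^i$ involves a non-empty set of earlier terms. By
the induction hypothesis, $\Delta y_j^i$ is a non-empty sum of
elements on which $v$ takes pairwise different finite values. Thus
$\Delta y_j^i\neq0$. Since the bijection $g_{\lambda_j}$ does not
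depend on the parameter, $\Delta u_j\neq0$, as required.

Now (M1) gives $v(\Delta r_j^i)\in M_{\lambda_j}$ for $t'\neq t$ near
$t$. We have to compare this number with $v(\Delta r)$ for each other
term $r$ produced so far. There are three possibilities.
\begin{itemize}
\item Let $r=r_k^l$, where $1\leq k\leq j$, $\lambda_k=\lambda_j$ and
$(k,l)\neq(j,i)$. By (\ref{min2}), the pairs $(p_j(t),i)$ and
$(p_k(t),l)$ are different. As $t'\to t$, the points $p_j(t')$ and
$p_k(t')$ tend to $p_j(t)$ and $p_k(t)$ respectively, and are
eventually different from these limits. By (M2), $v(\Delta
r_j^i)\neq v(\Delta r_k^l)$ for $t'\neq t$ near $t$.
\item Let $r=r_k^l$, where $1\leq k<j$ and $\lambda_k\neq\lambda_j$.
A common value of $v(\Delta r_j^i)$ and $v(\Delta r_k^l)$ would
belong to the finite set $M_{\lambda_j}\cap M_{\lambda_k}$. This is
impossible for $t'$ near $t$, since $v(\Delta r_j^i)\to\infty$ as
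$t'\to t$ by continuity.
\item Let $r=r_0$, so that we are in case (1). Then
\begin{equation}\label{small}
v(\Delta r_k)>v(t+t')=v(\Delta r_0)\quad\text{for all $k\geq1$.}
\end{equation}
Indeed, if this holds for the instructions before the $k$th one, then
$v(\Delta u_k)=v(\Delta y_k)\geq v(t+t')$, and (\ref{small}) for $k$
follows because $\id+g_{\lambda_k}$ is contracting. In particular,
$v(\Delta r_j^i)\neq v(\Delta r_0)$.
\end{itemize}
Only finitely many comparisons are involved, so the claim follows.

\smallskip

{\bf Step 4: the choice of $t$.} For a scheme $\pi$ with result $z$
and for $S\in\FS$, let
$$
E(\pi,S)=\{t\in T:\text{$\pi$ is minimal at $t$ and $z(t)\in S$}\}.
$$
We show that this set is discrete. Let $t\in E(\pi,S)$. By (A4),
$z(t)\notin H$, so $z$ involves at least one term. By the claim, for
$t'\neq t$ near $t$ the number $v(\Delta z)$ is the least of the
numbers $v(\Delta r)$ over the terms $r$ involved in $z$. It is
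therefore finite and belongs to the union $N$ of the finitely many
sets assigned to the terms of $\pi$. By (A3) and the hypotheses of
the lemma, $N\cap V(S)$ is finite. On the other hand, $v(\Delta
z)\to\infty$ as $t'\to t$. Hence for all $t'\neq t$ near $t$,
$$
z(t')\neq z(t)\quad\text{and}\quad v(z(t)+z(t'))\notin V(S).
$$
This means that $z(t')\notin S$. Thus $t$ is isolated in $E(\pi,S)$.

A discrete subspace of $T$ is at most countable. The union of all
sets $E(\pi,S)$ therefore has cardinality at most $\kappa<\cc=|T|$.
Choose $t\in T$ outside this union and put $H'=H_t$. Each element of
$H'$ is the value at $t$ of the result of a scheme minimal at $t$.
Hence $H'\cap S=\varnothing$ for all $S\in\FS$.

In case (2) put $h=h_t$. By Theorem~\ref{tool}, $h(A)=B$, and
$\id+h=F(t,\cdot)$ is contracting and $M$-marked on $K^d\setminus A$.
The latter set contains $K^d\setminus(H')^d$. In both cases the new
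triple satisfies (A1) by (\ref{inv}), it satisfies (A2) and (A3) by
construction, and we have just verified (A4). Its size is $\kappa$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{avoid}}] Choose infinite
sets $N_\alpha\subseteq\N\setminus V(L)$, $\alpha<\cc$, with pairwise
finite intersections. Let $\{P_\alpha\}_{\alpha<\cc}$ list all Cantor
sets in $K$. Let $\{(n_\alpha,A_\alpha,B_\alpha)\}_{\alpha<\cc}$ list
all triples $(d,A,B)$ with $d\in\N$ and $A,B\in\DD(K^d)$, each of
them appearing $\cc$ times.

We construct an increasing sequence of admissible triples
$(H_\alpha,\GG_\alpha,\FS_\alpha)$, $\alpha<\cc$, of sizes at most
$|\alpha|+\aleph_0$. The collection $\FS_\alpha$ will consist of $L$
and singletons. The family $\GG_\alpha$ will be indexed by a subset
of $\alpha$, with $M_\beta=N_\beta$ for each of its indices $\beta$.
We begin with $(H_0,\varnothing,\{L\})$. At limit ordinals we take
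unions, which preserves (A1)--(A4) and the bound on the size. To pass
from $\alpha$ to $\alpha+1$, we perform three operations in turn.
\begin{itemize}\itemsep=-2pt
\item[(a)] Pick $x_\alpha\in P_\alpha\setminus H_\alpha$, which is
possible since $|H_\alpha|<\cc$, and add $\{x_\alpha\}$ to
$\FS_\alpha$.
\item[(b)] If $V(P_\alpha)\cap V(L)=\varnothing$, apply part (1) of
Lemma~\ref{step} with $P=P_\alpha$.
\item[(c)] If $A_\alpha\cup B_\alpha\subseteq H_\alpha^{n_\alpha}$,
apply part (2) of Lemma~\ref{step} to $A_\alpha$, $B_\alpha$ and
$M=N_\alpha$, and give the new pair the index $\alpha$.
\end{itemize}
Since $V(\{x\})=\varnothing$, operation (a) preserves admissibility,
and the hypotheses of Lemma~\ref{step} are satisfied in (b) and (c).

Put $X=\bigcup_{\alpha<\cc}H_\alpha$. This is a subgroup of $K$
containing $H_0$. By (A4), it misses $L$ and all the points
$x_\alpha$. This gives (\ref{avoid}.1) and (\ref{avoid}.2), while (b)
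gives (\ref{avoid}.3). By (\ref{avoid}.3) and Lemma~\ref{cantor}, $X$
is dense in $K$.

Finally, let $A,B\in\DD(X^d)$. Then $A,B\in\DD(K^d)$. Since $\cc$ has
uncountable cofinality, $A\cup B\subseteq H_\beta^d$ for some
$\beta<\cc$. Take $\alpha\geq\beta$ with
$(n_\alpha,A_\alpha,B_\alpha)=(d,A,B)$. At this stage operation (c)
adds an isometry $h$ of $K^d$ with $h(A)=B$. By (A1),
$h(H_\gamma^d)=H_\gamma^d$ for all $\gamma>\alpha$, and so
$h(X^d)=X^d$. Thus $X$ is flexible.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{second}}\label{s4}

\subsection{Proof of Theorem~\ref{main}}

Apply Theorem~\ref{avoid} with $H_0=\{0\}$ and $L=\varnothing$. The
resulting flexible group contains no Cantor set. Since
$V(L)=\varnothing$, it meets every Cantor set in $K$. Hence it is a
Bernstein set.

\subsection{Proof of Theorem~\ref{second}}

Let $Z$ be the closed subgroup of $K$ consisting of the sequences
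which vanish at all odd coordinates. Let $H_0$ be the group of
finitely supported elements of $Z$, and put $L=Z\setminus H_0$. All
elements of $V(L)$ are even, so Theorem~\ref{avoid} applies. It gives
a flexible group $X$ which contains no Cantor set and satisfies
$X\cap Z=H_0$. Thus $H_0$ is closed in $X$. Being countable and
without isolated points, $H_0$ is not a Baire space. Hence $X$ is not
completely Baire.

Let $O_n$, $n\in\N$, be dense open subsets of $X$. Since $X$ is dense
in $K$, we have $O_n=X\cap G_n$ with $G_n$ dense and open in $K$. Let
$U\subseteq K$ be open and non-empty. By Lemma~\ref{cantor}, the set
$U\cap\bigcap_nG_n$ contains a Cantor set $P$ such that all elements
of $V(P)$ are odd. By (\ref{avoid}.3), $X$ meets $P$, and so
$\bigcap_nO_n$ meets $U$. Therefore $X$ is a Baire space.

\section{Open problems and remarks}\label{s5}

The finite powers in our results cannot be replaced by the infinite
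one. If $X$ is non-empty, has no isolated points and contains no
Cantor set, then $X^\N$ is not CDH. This is due to
Hern\'andez-Guti\'errez \cite{hg}, and the argument is short. Since
$X^\N$ contains Cantor sets, some $A\in\DD(X^\N)$ contains a dense
subset of a Cantor set. There is also $B\in\DD(X^\N)$ on which the
first projection is injective. Suppose that $B\cap P$ is dense in a
Cantor set $P$. The first projection of $P$ is a compact subset of
$X$, so it is at most countable and has an isolated point. The fiber
over this point is open in $P$ and therefore contains infinitely many
points of $B$, a contradiction. Hence no homeomorphism of $X^\N$
takes $A$ onto $B$.

Our proof depends on the total disconnectedness of $K$. The
increments of a non-constant continuous function on a connected space
have all sufficiently small sizes, so they cannot be marked by almost
disjoint sets. Corollary~\ref{real} avoids this difficulty by passing
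to the irrationals, at the price of losing any relation to the
addition of $\R$. We do not know the answers to the next two
questions.

\begin{question}\label{q1} Can one prove in ZFC that $\R$ has an
additive subgroup which is a CDH Bernstein set?
\end{question}

\begin{question}\label{q2} Can one prove in ZFC that $\R^2$ contains
a CDH Bernstein set?
\end{question}

\end{document}
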